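\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\R}{\mathcal R}
\DeclareMathOperator{\svd}{svd}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\height}{height}

\begin{document}

\title{Vertex cover algebras with generators in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the symbolic Rees algebra of the edge ideal of a single graph on $n$ vertices can have minimal generators in every degree from $1$ to $n^{(1/2-o(1))n}$. Hence the exponent in the general bound of Herzog, Hibi and Trung for vertex cover algebras is sharp already for edge ideals, for which a quadratic bound had been asserted. We also show that the largest possible number of generators is $\exp(\Theta(n^2\log n))$, and that the largest possible index of the first standard graded Veronese subalgebra is $\exp(n^{\Theta(n)})$.
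\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be a squarefree monomial ideal in the polynomial ring $S=K[x_1,\ldots,x_n]$ over a field $K$, with minimal primes $P_1,\ldots,P_r$. Its $k$th symbolic power is $I^{(k)}=P_1^k\cap\cdots\cap P_r^k$, and its symbolic Rees algebra is
\[
\R(I)=\bigoplus_{k\geq 0}I^{(k)}t^k\subset S[t].
\]
For general ideals such an algebra need not be Noetherian \cite{Ro}. In our situation it is, by a theorem of Lyubeznik \cite{L} which Herzog, Hibi and Trung \cite{HHT} extended to all monomial ideals. Three numbers measure how far $\R(I)$ is from the ordinary Rees algebra. They are the largest degree $d(I)$ of a minimal generator of the $S$-algebra $\R(I)$, the number $\mu(I)$ of minimal generators, and the \emph{standard Veronese degree} $\svd(I)$. The last one is the least $d\geq1$ such that $(I^{(d)})^k=I^{(dk)}$ for all $k$. We want to know how large these numbers can be in terms of $n$.

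The problem is combinatorial. In the language of \cite{HHT}, $\R(I)$ is the vertex cover algebra of the simplicial complex whose facets correspond to the $P_i$, and its generators are the indecomposable vertex covers of this complex. A graph $G$ gives rise to two such algebras. The one attached to the cover ideal of $G$ is generated in degree at most $2$ \cite[Theorem 5.1]{HHT}. The other is attached to the edge ideal $I(G)$. It is standard graded exactly when $G$ is bipartite \cite{SVV}, and for perfect graphs its generators correspond to the cliques \cite{V}.

For arbitrary graphs, a result of Bahiano \cite[Theorem 2.14]{Ba}, as quoted in \cite{HHT}, asserts that
\begin{equation}\label{bahiano}
d(I(G))\leq (n-1)(n-\height I(G)),
\end{equation}
and Vasconcelos asked whether even $d(I(G))\leq n-1$. Graphs with generators of degree quadratic in $n$ were given in \cite[Example 5.5]{HHT} and by Dupont and Villarreal \cite{DV}. For all squarefree monomial ideals one has, by \cite[Theorem 5.6]{HHT},
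\begin{equation}\label{hht}
d(I)<\frac{(n+1)^{(n+3)/2}}{2^n}=n^{(1/2+o(1))n}.
\end{equation}
This is the best general bound recorded in the survey of Grifo and Seceleanu \cite{GS}. Much smaller bounds hold for special classes, see for instance \cite{FMM}. The standard Veronese degree is studied in \cite{GS}, \cite{HN} and \cite{Ng}.

We show that it is \eqref{hht}, and not \eqref{bahiano}, which describes edge ideals. Our main result, Theorem \ref{main}, says that \emph{for every $\varepsilon>0$ and all large $n$ there is one graph $G$ on $n$ vertices such that $\R(I(G))$ has a minimal generator in each of the degrees}
\[
1,2,3,\ldots,\lfloor n^{(1/2-\varepsilon)n}\rfloor .
\]
The other two numbers are also about as large as \eqref{hht} permits. Let $d_n$, $\mu_n$ and $\svd_n$ be the maxima of $d(I)$, $\mu(I)$ and $\svd(I)$, taken either over all squarefree monomial ideals in $n$ variables or over edge ideals only. In both cases we obtain
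\begin{gather*}
\log d_n=(\tfrac12+o(1))\,n\log n,\qquad \log\mu_n=\Theta(n^2\log n),\\
\log\log\svd_n=\Theta(n\log n).
\end{gather*}

Section 1 contains a criterion for a monomial to be a minimal generator, together with the upper bounds. In Section 2 we explain how one additional vertex of a graph can impose linear conditions on the exponents of the factors of a monomial. A first application is a graph on $19$ vertices for which \eqref{bahiano} fails.

In Section 3 we construct a system of linear inequalities with small coefficients. Its solution set is bounded, but contains integral points of every size up to a very large number. The source of these large numbers is the theorem of Alon and Vu \cite{AV} on inverses of $(0,1)$-matrices, which builds on work of H\aa stad \cite{Ha}.

Section 4 proves the main theorem. A direct encoding of the system would need a new vertex for each inequality, and this would spoil the constant $1/2$. We arrange the system in many blocks which share almost all of these vertices. In Section 5 we modify the graph so that the generators also obstruct the standard grading of Veronese subalgebras.

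The relation between generators of $\R(I(G))$ and facets of polyhedra goes back to \cite{DV}, and the relation between $\svd(I)$ and denominators of vertices appears in \cite{HN}. It is known that the matrices of Alon and Vu produce general $(0,1)$-polytopes with large coefficients \cite[Section 5]{Z}, and that such polytopes can have superexponentially many facets \cite{BP}, \cite{CF}. Here we have to work with graphs and to control the degrees exactly.

We do not determine the constants in the estimates for $\mu_n$ and $\svd_n$. Nor do we make progress on the other main problem about the generation of these algebras, the conjecture of Conforti and Cornu\'ejols on when they are standard graded (see \cite{Co}).

\section{Minimal generators}

Let $G$ be a finite simple graph on the vertex set $V$, and write $\R(G)=\R(I(G))$. A \emph{weight} is a function $a\colon V\to\RR_{\geq0}$. For any real vector $a$ and any set $U$ of indices we put $a(U)=\sum_{v\in U}a(v)$. A set of vertices is \emph{stable} if it contains no edge. For a weight $a$ and $U\subset V$ let
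\[
\alpha(a,U)=\max\{a(T)\mid T\subset U \text{ stable}\},
\]
and set
\[
\alpha(a)=\alpha(a,V),\qquad \tau(a)=a(V)-\alpha(a).
\]
A stable set $T\subset U$ with $a(T)=\alpha(a,U)$ is called \emph{$a$-maximum in $U$}, and simply \emph{$a$-maximum} if $U=V$.

The minimal primes of $I(G)$ correspond to the complements of the maximal stable sets. Therefore, for $a\in\NN^V$, the monomial $x^at^k$ lies in $\R(G)$ if and only if $k\leq\tau(a)$. The minimal generators of the $S$-algebra $\R(G)$ are those of its monomials of positive degree in $t$ which are not the product of two of its monomials different from $1$.

If $H$ is an induced subgraph of $G$, then a weight supported on $H$ has the same value of $\tau$ in $H$ and in $G$. So the minimal generators of $\R(H)$ are minimal generators of $\R(G)$.

We say that a weight $b$ is \emph{subordinate} to $a$ if $b$ vanishes wherever $a$ does and every $a$-maximum set is $b$-maximum.

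\begin{Lemma}\label{criterion}
Let $a\in\NN^V$ with $k=\tau(a)>0$, and let $v$ be a vertex with $a(v)=1$.
\begin{enumerate}
\item[(a)] If $0$ is the only weight $b$ subordinate to $a$ with $b(v)=0$, then $x^at^k$ is a minimal generator of $\R(G)$.
\item[(b)] If every weight subordinate to $a$ is a multiple of $a$, then moreover $k$ divides $\svd(I(G))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $x^at^k=\prod_i x^{b_i}t^{k_i}$ with all factors in $\R(G)$. For every $a$-maximum set $T$ we have
\[
k=a(V\setminus T)=\sum_i b_i(V\setminus T)\geq\sum_i\tau(b_i)\geq\sum_i k_i=k.
\]
Hence $T$ is $b_i$-maximum and $\tau(b_i)=k_i$ for all $i$. In particular each $b_i$ is subordinate to $a$.

(a) If there are two factors, one of them satisfies $b_i(v)=0$. Then $b_i=0$ and $k_i=0$.

(b) Let $d=\svd(I(G))$. Then $x^{da}t^{dk}$ is the product of a monomial of $S$ and $k$ monomials of $\R(G)$ of degree $d$. Let $x^bt^d$ be one of the latter. The first paragraph, applied to $da$, shows that $\tau(b)=d$ and that $b$ is subordinate to $da$, hence to $a$. So $b=b(v)a$, and $d=b(v)k$ with $b(v)\in\NN$.
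\end{proof}

The upper bounds that we need follow from \eqref{hht} by standard arguments.

\begin{Proposition}\label{upper}
Let $I$ be a squarefree monomial ideal in $n$ variables and $d=d(I)$. Then $\mu(I)\leq d(d+1)^n$ and $\svd(I)\leq d\cdot\lcm(1,\ldots,d)$. Consequently
\[
\log\mu(I)\leq(\tfrac12+o(1))\,n^2\log n,\qquad \svd(I)\leq\exp\bigl(n^{(1/2+o(1))n}\bigr).
\]
\end{Proposition}

\begin{proof}
If $x^at^k\in\R(I)$ and $a(i)>k$, then $x^at^k/x_i\in\R(I)$. So the exponents of a minimal generator are at most $d$, and this gives the first bound.

Let $\Lambda=\lcm(1,\ldots,d)$. In a product of generators of total degree at least $d\Lambda$, the factors of some degree $i\leq d$ contribute at least $\Lambda$. Since $i$ divides $\Lambda$, there is a subproduct of degree exactly $\Lambda$. From a product of degree $jd\Lambda$ with $j\geq2$ we can split off such a subproduct $d$ times in succession. By induction on $j$, the $d\Lambda$th Veronese subalgebra is standard graded. The last assertions follow from \eqref{hht} and the prime number theorem in the form $\log\lcm(1,\ldots,d)\sim d$.
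\end{proof}

\section{Graphs with test vertices}

Let $\Gamma$ be a graph on a set $X$, and let $U_1,\ldots,U_r$ be subsets of $X$, which we call \emph{tests}. We form a graph $G$ by adding to $\Gamma$ pairwise adjacent vertices $y_1,\ldots,y_r$, where $y_j$ is joined to all vertices of $X\setminus U_j$ and to no vertex of $U_j$. A weight $a$ on $X$ extends to a weight $\hat a$ on $G$ by
\[
\hat a(y_j)=\alpha(a)-\alpha(a,U_j).
\]
Here the right hand side is computed in $\Gamma$. Note that $\widehat{\beta a}=\beta\hat a$ for $\beta\geq0$.

\begin{Lemma}\label{test}
For every weight $a$ on $X$ one has
\begin{equation}\label{degree}
\tau(\hat a)=a(X)+(r-1)\alpha(a)-\sum_{j=1}^r\alpha(a,U_j).
\end{equation}
Every weight on $G$ subordinate to $\hat a$ is of the form $\hat b$ for a weight $b$ on $X$, and then every set which is $a$-maximum in a test $U_j$ is also $b$-maximum in $U_j$.
\end{Lemma}

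\begin{proof}
The stable sets of $G$ are those of $\Gamma$ and the sets $T\cup\{y_j\}$ with $T\subset U_j$ stable. Hence $\alpha(\hat a)=\alpha(a)$, and \eqref{degree} follows. Moreover the $a$-maximum sets of $\Gamma$ are $\hat a$-maximum, and so are the sets $T\cup\{y_j\}$ for which $T$ is $a$-maximum in $U_j$.

Let $b'$ be subordinate to $\hat a$, with restriction $b$ to $X$. All the sets just named are $b'$-maximum. The first kind gives $\alpha(b')=\alpha(b)$. The second kind shows that $T$ is $b$-maximum in $U_j$ and that $b'(y_j)+\alpha(b,U_j)=\alpha(b')$. Thus $b'=\hat b$.
\end{proof}

Suppose that $\Gamma$ is complete multipartite. Then the maximal stable subsets of a test are its nonempty intersections with the parts of $\Gamma$. We call them the \emph{traces} of the test. In this case the lemma says that a trace of largest $a$-weight also has largest $b$-weight. We call a test \emph{balanced} if all of its traces have the same $a$-weight. They then have the same $b$-weight.

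\begin{Example}\label{doubling}
Let $\Gamma$ be the complete bipartite graph with the parts $\{c_0,\ldots,c_\ell\}$ and $C=\{c'_j,c''_j\mid 0\leq j<\ell\}$. Take the $3\ell$ tests
\[
\{c_j,c'_j\},\qquad \{c_j,c''_j\},\qquad \{c_{j+1},c'_j,c''_j\}\qquad(0\leq j<\ell),
\]
and give $c_j$, $c'_j$ and $c''_j$ the weight $2^j$. All tests are balanced for this weight $a$. So if $\hat b$ is subordinate to $\hat a$, then $b(c_j)=b(c'_j)=b(c''_j)$ and $b(c_{j+1})=2b(c_j)$, that is, $b=b(c_0)a$.

We have $a(X)=2^{\ell+2}-3$, $\alpha(a)=2^{\ell+1}-1$ and $\sum_j\alpha(a,U_j)=2^{\ell+2}-4$. By Lemmas \ref{criterion} and \ref{test}, the graph $G$ has $6\ell+1$ vertices and $\R(G)$ has a minimal generator of degree
\[
(3\ell-1)(2^{\ell+1}-1)+1.
\]
For $\ell=3$ we get $n=19$ and a generator of degree $121$. The largest stable set is $C$, so $n-\height I(G)=6$, and the right hand side of \eqref{bahiano} is $108$. Hence \eqref{bahiano} is false.
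\end{Example}

\section{A system of linear inequalities}

To pass from exponential growth to the order of \eqref{hht} we use the following result.

\begin{Theorem}[Alon and Vu \cite{AV}]\label{alonvu}
The largest absolute value of an entry of the inverse of an invertible $(0,1)$-matrix of order $m$ is $m^{(1/2+o(1))m}$.
\end{Theorem}

From now on $m$ is a sufficiently large integer and $[m]=\{1,\ldots,m\}$.

\begin{Lemma}\label{line}
There are sets $E_1,\ldots,E_{m-2}\subset[m]$ such that the solutions $p\in\RR^m$ of
\[
p([m])=p(E_1)=\cdots=p(E_{m-2})=0
\]
are the multiples of a vector $z$ with $z(2)=1$, $|z(j)|\leq1$ for all $j$, and $|z(1)|=1/\chi$, where $\chi\geq m^{(1/2-o(1))m}$.
\end{Lemma}

\begin{proof}
Let $B$ be a matrix of order $m-2$ attaining the maximum in Theorem \ref{alonvu}, and let $\mathbf e$ be the unit vector for which $B^{-1}\mathbf e$ contains the extreme entry. Let $E_i$ be the support of the $i$th row of the $(m-2)\times m$ matrix $(\mathbf e\mid B\mid 0)$. The solutions of our system are the multiples of $(1,-B^{-1}\mathbf e,\gamma)$, where $\gamma$ is chosen to make the sum of the coordinates zero. Divide this vector by a coordinate of largest absolute value. This is not the first coordinate, so after a permutation of $\{2,\ldots,m\}$ it is the second.
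\end{proof}

We fix these data, and we put $h=\lceil\frac23\log_2m\rceil$ and $q=2^h$. Thus $m^{2/3}\leq q<2m^{2/3}$.

\begin{Lemma}\label{rounding}
For every integer $e$ there is a vector $p\in\ZZ^m$, obtained from $ez$ by rounding each coordinate up or down, such that
\[
p([m])=0,\qquad |p(1)|\leq|e|/\chi,\qquad |p(E_i)|\leq q\ \text{ for all } i.
\]
\end{Lemma}

\begin{proof}
Round the first coordinate towards zero. Round the others independently at random in such a way that $p(j)$ has expectation $ez(j)$. Let $E$ be one of the sets $[m],E_1,\ldots,E_{m-2}$. Since $z(E)=0$, the expectation of $p(E)$ has absolute value less than $1$. By Hoeffding's inequality \cite{Ho}, $p(E)$ differs from its expectation by $q/4$ or more with probability at most
\[
2\exp(-q^2/(8m))\leq2\exp(-m^{1/3}/8)<1/m.
\]
So there is a rounding with $|p(E)|\leq q/2$ for all these $E$.

Suppose that $g=p([m])>0$. The numbers $p(j)-ez(j)$ are less than $1$ and add up to $g$, so at least $g+1$ coordinates were rounded upwards. We round $g$ of them, other than the first, downwards instead. Now the sum is zero, and each $p(E_i)$ has changed by at most $g\leq q/2$. The case $g<0$ is symmetric.
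\end{proof}

Next we link several copies of the system. Let $s=\lceil(\log m)^2\rceil$, and let $D=D(m)$ be the largest integer less than $\chi^s$. Then
\begin{equation}\label{size}
\log D\geq(\tfrac12-o(1))\,sm\log m.
\end{equation}
A \emph{chain} is a sequence $p=(p_0,\ldots,p_s)$ of vectors in $\RR^m$ such that $p_0=0$ and
\[
p_u([m])=0,\qquad p_u(1)=p_{u-1}(2)\qquad\text{for } u=1,\ldots,s.
\]
The chains form a vector space.

\begin{Proposition}\label{chain}
{\rm(a)} A chain $p$ with $p_u(E_i)=0$ for all $u$ and $i$ is zero.

{\rm(b)} For $L=0,1,\ldots,D$ there are integral chains $p=p^L$ with
\[
p_s(2)=-L,\qquad |p_u(j)|\leq L,\qquad |p_u(E_i)|\leq q\qquad\text{for all } u,i,j,
\]
such that corresponding coordinates of $p^L$ and $p^{L+1}$ differ by at most $5$.
\end{Proposition}

\begin{proof}
(a) Each $p_u$ is a multiple of $z$, and $z(1)\neq0$. So $p_{u-1}=0$ implies $p_u=0$.

(b) Put $e_s=-L$. For $u=s,s-1,\ldots,1$ let $p_u$ be a vector given by Lemma \ref{rounding} for $e=e_u$, and put $e_{u-1}=p_u(1)$. Then $p_u(2)=e_u$ and $|e_{u-1}|\leq|e_u|/\chi$. Hence $|p_u(j)|\leq|e_u|\leq L$. Furthermore $e_0=0$, because $L<\chi^s$. With $p_0=0$ we obtain a chain which satisfies the displayed conditions.

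Suppose that the values of $e_u$ for $L$ and $L+1$ differ by at most $3$, as they do for $u=s$. Then the values of $p_u(j)$ differ by at most $3|z(j)|+2\leq5$, and those of $e_{u-1}$ by at most $3/\chi+2\leq3$. The last assertion follows by descending induction on $u$.
\end{proof}

\section{Generators in all degrees}

We keep the notation of Section 3 and put $\ell=\lceil6\log_2m\rceil$. For $E\subset[m]$ and $0\leq u\leq s$ we write $V_u(E)=\{v_{u,j}\mid j\in E\}$, where the $v_{u,j}$ are distinct vertices. Let $\Gamma$ be the complete multipartite graph with the parts
\begin{gather*}
X_0=V_0([m])\cup\{c_0,\ldots,c_\ell\},\qquad X_u=V_u([m])\quad(1\leq u\leq s),\\
\{w\},\qquad C=\{c'_j,c''_j\mid0\leq j<\ell\},\qquad O=\{o_0,\ldots,o_{\ell-1}\}.
\end{gather*}
Let $G_m$ be the graph obtained from $\Gamma$ and the following tests.
\begin{enumerate}
\item[(T1)] $\{c_j,c'_j\}$, $\{c_j,c''_j\}$ and $\{c_{j+1},c'_j,c''_j\}$ for $0\leq j<\ell$;
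\item[(T2)] $\{c_j,o_j\}$ for $0\leq j<\ell$;
\item[(T3)] $\{w,v_{0,j}\}$ for $j\in[m]$;
\item[(T4)] $V_0([m])\cup\cdots\cup V_s([m])$, and $\{v_{u-1,2},v_{u,1}\}$ for $1\leq u\leq s$;
\item[(T5)] $\{c_h\}\cup V_0(E)\cup\cdots\cup V_s(E)$ for each of the sets $E=E_i$ and $E=[m]\setminus E_i$.
\end{enumerate}
The graph $\Gamma$ has $(s+1)m+4\ell+2$ vertices, and there are only $O(m)$ tests, because each test of type (T5) serves all $s$ blocks. So $G_m$ has $(1+o(1))sm$ vertices.

For an integer $\rho\geq0$ let $J(\rho)$ be the set of exponents in its binary expansion $\rho=\sum_{j\in J(\rho)}2^j$. Given integers $0\leq L\leq D$ and $0\leq\rho<2^\ell$, let $p=p^L$ be the chain of Proposition \ref{chain}. We define an integral weight $a=a_{L,\rho}$ on $\Gamma$ by
\begin{gather*}
a(c_j)=a(c'_j)=a(c''_j)=2^j,\qquad a(w)=L,\qquad a(v_{u,j})=L+p_u(j),\\
a(o_j)=2^j\ \text{ if } j\in J(\rho),\qquad a(o_j)=0\ \text{ otherwise}.
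\end{gather*}
These numbers are non-negative, and $a(v_{s,2})=0$.

\begin{Lemma}\label{transfer}
Let $\hat b$ be subordinate to $\hat a$. Put $\beta=b(c_0)$, $\lambda=b(w)$ and $p'_u(j)=b(v_{u,j})-\lambda$. Then $b$ agrees with $\beta a$ on $\{c_0,\ldots,c_\ell\}\cup C\cup O$, and $p'$ is a chain with $p'_s(2)=-\lambda$.
\end{Lemma}

\begin{proof}
The tests (T1) are balanced and give $b(c_j)=b(c'_j)=b(c''_j)=2^j\beta$, as in Example \ref{doubling}. If $a(o_j)=0$, then $b(o_j)=0$. Otherwise the corresponding test (T2) is balanced and $b(o_j)=2^j\beta$.

The tests (T3) and (T4) are balanced since $p$ is a chain. From (T3) we get $p'_0=0$, and then (T4) gives $p'_u([m])=0$ and $p'_u(1)=p'_{u-1}(2)$. Finally $b(v_{s,2})=0$ because $a(v_{s,2})=0$.
\end{proof}

\begin{Lemma}\label{degrees}
Every integer $k$ with $m^9\leq k\leq D$ is equal to $\tau(\hat a_{L,\rho})$ for some $L$ and $\rho$.
\end{Lemma}

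\begin{proof}
Let $X$ be the vertex set of $\Gamma$ and $r$ the number of tests. We use only the following facts.
\begin{enumerate}
\item[(i)] $|X|+r\leq m^2$.
\item[(ii)] At each vertex, $a_{L,0}$ and $a_{L+1,0}$ differ by at most $m$.
\item[(iii)] $a_{0,0}(X)\leq9m^6$.
\item[(iv)] The vertices $w$ and $v_{0,1}$ are adjacent and have weight $L$.
\item[(v)] The vertices of $O$ are adjacent to all vertices of $X\setminus O$ and occur only in the tests (T2).
\end{enumerate}
Here (ii) follows from Proposition \ref{chain}(b), and (iii) holds since $a_{0,0}(X)<4\cdot2^\ell<8m^6$.

Put $k(L)=\tau(\hat a_{L,0})$. Since $a(O)=\rho<a(c_\ell)$ and $a(o_j)\leq a(c_j)$, it follows from (v) that neither $\alpha(a)$ nor any $\alpha(a,U_j)$ depends on $\rho$. By \eqref{degree},
\[
\tau(\hat a_{L,\rho})=k(L)+\rho.
\]
When $L$ increases by $1$, the weight of any subset of $X$ changes by at most $m^3$. Hence \eqref{degree} gives
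\[
|k(L+1)-k(L)|\leq2rm^3<m^6\leq2^\ell .
\]
It also gives $k(0)\leq r\,a_{0,0}(X)\leq m^9$. By (iv) we have $k(D)\geq D$.

Now let $L\leq D$ be maximal with $k(L)\leq k$. If $L=D$, then $k(L)=k$. If $L<D$, then $k(L)\leq k<k(L+1)$. In both cases $\rho=k-k(L)$ satisfies $0\leq\rho<2^\ell$.
\end{proof}

\begin{Proposition}\label{range}
The algebra $\R(G_m)$ has a minimal generator of degree $k$ for every $k$ with $m^9\leq k\leq D(m)$.
\end{Proposition}

\begin{proof}
Choose $a=a_{L,\rho}$ with $\tau(\hat a)=k$. We apply Lemma \ref{criterion}(a) with $v=c_0$. Let $\hat b$ be subordinate to $\hat a$ with $\beta=b(c_0)=0$, and let $\lambda$ and $p'$ be as in Lemma \ref{transfer}.

Consider the test (T5) for a set $E$. Its trace in $X_0$ has $a$-weight $|E|L+q$, and its trace in $X_u$ has $a$-weight $|E|L+p_u(E)$ for $u\geq1$. Since $p_u([m])=0$ and $|p_u(E_i)|\leq q$, the trace in $X_0$ has largest $a$-weight. So it has largest $b$-weight, which means that $p'_u(E)\leq q\beta=0$ for all $u$.

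This holds both for $E_i$ and for its complement, and $p'_u([m])=0$. Hence $p'_u(E_i)=0$ for all $u$ and $i$. By Proposition \ref{chain}(a) we get $p'=0$, and then $\lambda=-p'_s(2)=0$. Together with Lemma \ref{transfer} this shows that $b=0$, and so $\hat b=0$.
\end{proof}

\begin{Theorem}\label{main}
Let $\varepsilon>0$. For all sufficiently large $n$ there is a graph $G$ on $n$ vertices such that the symbolic Rees algebra of $I(G)$ has a minimal generator of degree $k$ for every integer $k$ with $1\leq k\leq n^{(1/2-\varepsilon)n}$. In particular, $d_n=n^{(1/2+o(1))n}$.
\end{Theorem}

\begin{proof}
Fix $m_0$ such that for all $m\geq m_0$ Proposition \ref{range} holds, $G_m$ has at most $m^2$ vertices, and $D(m)\geq(m+1)^9$. For large $m$ the integer $m'=\lceil\log m\rceil$ satisfies $m'\geq m_0$ and, by \eqref{size}, $D(m')\geq m^9$.

Let $H_m$ be the disjoint union of the graphs $G_{m_0},G_{m_0+1},\ldots,G_{m'}$, the graph $G_m$, and a complete graph on $m_0^9+1$ vertices. A clique on $k+1$ vertices gives a minimal generator of degree $k$, namely the product of its variables times $t^k$. So the complete graph supplies the degrees up to $m_0^9$. The graphs $G_{m_0},\ldots,G_{m'}$ supply all degrees from $m_0^9$ to $D(m')$, and $G_m$ supplies the remaining degrees up to $D(m)$. The components other than $G_m$ have $O((\log m)^3)$ vertices in total, so $H_m$ has $(1+o(1))sm$ vertices.

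Given $n$, take the largest $m$ for which $H_m$ has at most $n$ vertices, and add isolated vertices. Then $n=(1+o(1))sm$ and $\log n=(1+o(1))\log m$. By \eqref{size}, $\log D(m)\geq(\frac12-o(1))n\log n$. The upper bound for $d_n$ is \eqref{hht}.
\end{proof}

The same graphs give the order of magnitude of $\log\mu_n$.

\begin{Corollary}\label{number}
One has
\[
(\tfrac18-o(1))\,n^2\log n\leq\log\mu_n\leq(\tfrac12+o(1))\,n^2\log n.
\]
\end{Corollary}

\begin{proof}
The upper bound is in Proposition \ref{upper}. For the lower bound take the largest $m$ such that $G_m$ has at most $n/2$ vertices, so that $\log D\geq(\frac14-o(1))n\log n$. Add to $\Gamma$ a new part $P$ and the single test $\{w\}\cup P$. We choose $N=|P|=(\frac12+o(1))n$ so that the resulting graph has $n$ vertices.

Extend $a_{D,0}$ to an integral weight $a$ in any way such that $a(P)\leq D$. Let $\hat b$ be subordinate to $\hat a$ with $b(c_0)=0$. The proof of Proposition \ref{range} shows that $b$ vanishes outside $P$. The new test gives $b(P)\leq b(w)=0$, so $b=0$. Since $\tau(\hat a)\geq D>0$, each extension yields a minimal generator. The number of extensions is $\binom{D+N}{N}\geq(D/N)^N$.
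\end{proof}

\section{Veronese subalgebras}

The weights of Section 4 need not satisfy the hypothesis of Lemma \ref{criterion}(b), because the tests (T5) impose only inequalities. We now add vertices which record the numbers $p_u(E_i)$, and tests which force the value of each such vertex, whatever it is.

\begin{Theorem}\label{veronese}
Let $\varepsilon>0$. For all sufficiently large $n$ there is a graph $G$ on $n$ vertices such that $\svd(I(G))$ is divisible by every positive integer $k\leq n^{(1/4-\varepsilon)n}$.
\end{Theorem}

\begin{proof}
In this proof $i$ runs through $1,\ldots,m-2$. We enlarge the complete multipartite graph $\Gamma$ of Section 4 by adding vertices $f_{u,i}$ to the part $X_u$ for $1\leq u\leq s$, and by adding a new part with vertices $g_{i,j}$, $0\leq j\leq h+1$. Then we delete all edges between $f_{u,i}$ and $g_{i',j}$ with $i\neq i'$. Let $G'_m$ be obtained from this graph and the tests (T1)--(T4), together with
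\begin{enumerate}
\item[(T6)] $\{c_j,g_{i,j}\}$ for all $i$ and $0\leq j\leq h+1$;
\item[(T7)] $\{c_h\}\cup V_0(E_i)\cup\bigcup_{u=1}^s\bigl(V_u(E_i)\cup\{f_{u,i}\}\bigr)$ for all $i$;
\item[(T8)] $\bigcup_i\bigl(\{f_{u,i}\}\cup\{g_{i,j}\mid j\in J(\sigma)\}\bigr)$ for $1\leq u\leq s$ and $1\leq\sigma\leq2q$.
\end{enumerate}
There are $O(m\log m)$ vertices $g_{i,j}$ and $O(m\log m+sq)$ tests. Both numbers are $o(sm)$, so $G'_m$ has $(2+o(1))sm$ vertices. We extend $a=a_{L,\rho}$ by
\[
a(g_{i,j})=2^j,\qquad a(f_{u,i})=q-p_u(E_i)\in\{0,1,\ldots,2q\}.
\]
There are at most $m^2$ new vertices and their weights lie between $0$ and $2q\leq m$. So the facts (i)--(v) in the proof of Lemma \ref{degrees} remain true, and that lemma holds for $G'_m$. No deleted edge lies in a test other than (T8). Hence we may argue with traces for all other tests, and Lemma \ref{transfer} holds for $G'_m$ as well.

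Let $\hat b$ be subordinate to $\hat a$, and let $\beta$, $\lambda$ and $p'$ be as in Lemma \ref{transfer}. We claim that $b=\beta a$. The tests (T6) are balanced, so $b(g_{i,j})=2^j\beta$.

Fix $u$ and $i$, and let $\sigma=a(f_{u,i})$. If $\sigma=0$, then $b(f_{u,i})=0$. If $\sigma>0$, consider the test (T8) for $u$ and $\sigma$. It induces a disjoint union of stars. The $i$th star has centre $f_{u,i}$, and its leaves $g_{i,j}$, $j\in J(\sigma)$, have total $a$-weight $\sigma$. Therefore this test has two $a$-maximum sets which agree outside the $i$th star, one containing its centre and the other its leaves. By Lemma \ref{test} they have the same $b$-weight. In both cases we find
\[
b(f_{u,i})=\sigma\beta=\beta\,(q-p_u(E_i)).
\]

The tests (T7) are balanced, since every trace has $a$-weight $|E_i|L+q$. Hence $p'_u(E_i)+b(f_{u,i})=q\beta$, that is, $p'_u(E_i)=\beta p_u(E_i)$. Proposition \ref{chain}(a), applied to the chain $p'-\beta p$, gives $p'=\beta p$. Then $\lambda=-p'_s(2)=\beta L$, and the claim follows.

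By Lemmas \ref{criterion}(b) and \ref{degrees}, every integer $k$ with $m^9\leq k\leq D$ divides $\svd(I(G'_m))$. Since $D\geq2m^9$, each smaller positive integer has a multiple in this range, so it is a divisor too.

Given $n$, take the largest $m$ for which $G'_m$ has at most $n$ vertices, and add isolated vertices. This does not change the standard Veronese degree. Now $n=(2+o(1))sm$, and \eqref{size} gives $\log D\geq(\frac14-o(1))n\log n$.
\end{proof}

Since $\log\lcm(1,\ldots,D)\sim D$, Theorem \ref{veronese} and Proposition \ref{upper} yield

\begin{Corollary}\label{double}
One has
\[
\exp\bigl(n^{(1/4-o(1))n}\bigr)\leq\svd_n\leq\exp\bigl(n^{(1/2+o(1))n}\bigr).
\]
\end{Corollary}

\begin{Remark}
By \cite[Corollary 2.2]{HHT}, for any monomial ideals $I_1,\ldots,I_r$ there is an integer $d$ with $(\bigcap_jI_j^d)^k=\bigcap_jI_j^{dk}$ for all $k$. Corollary \ref{double} shows that the least such $d$ can be doubly exponential in $n\log n$, even when the $I_j$ are generated by variables and their intersection is generated by quadrics. The constant $1/4$ arises because the vertices $f_{u,i}$ double the size of the graph. We do not know whether it can be replaced by $1/2$.
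\end{Remark}

\end{document}
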